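\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\sloppy
\title{Connected sums, Yamabe invariant,\\ and harmonic spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sung's theorem that $Y(M\# N)=Y(M)$ when $M$ is a
closed K\"ahler surface of nonnegative Kodaira dimension and $N$ is a closed
oriented $4$-manifold with $b_2^+(N)=0$ and $Y(N)\geq 0$. No gluing theorem for
monopoles is used. For a perturbation close to the wall, counting monopoles on
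the connected sum becomes a problem about harmonic spinors, which is solved by
the index theorem and the maximum principle. No assumption on $b_2^+(M)$ is
needed.
\end{abstract}

\section{Introduction}
Every conformal class $[g]$ on a smooth closed $4$-manifold $X$ contains a
metric of unit volume and constant scalar curvature $s$ which minimizes
$\mathrm{Vol}^{-1/2}\int_X s\,dV$ in that class. The minimum is the
\emph{Yamabe constant} $Y(X,[g])$, and its supremum over all conformal classes
is the \emph{Yamabe invariant} $Y(X)$.

Let $M$ be a closed K\"ahler surface of Kodaira dimension $\kappa(M)\geq0$, and
let $K$ be the canonical class of its minimal model. LeBrun \cite{lb1,lb3} proved
that
\begin{equation}\label{lebrun}
Y(M)=-4\sqrt2\,\pi\sqrt{K^2}.
\end{equation}
So a summand $\overline{\C P^2}$ has no effect on $Y(M)$. Petean \cite{petean}
showed the same for $S^1\times S^3$, and Sung \cite{sung} found a common
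generalization. We prove it in the following form.

\begin{thm}\label{main}
Let $M$ be a closed K\"ahler surface with $\kappa(M)\geq0$. For every smooth
closed oriented $4$-manifold $N$ with $b_2^+(N)=0$ we have $Y(M\# N)\leq Y(M)$.
If in addition $Y(N)\geq0$, then
$$Y(M\# N)=Y(M).$$
\end{thm}

The equality is \cite[Theorem 1.2]{sung}, where $b_2^+(M)>1$ is also assumed if
$\kappa(M)>0$. That paper goes on to treat $\C P^2$ and surgeries along circles
and tori; we do not reprove those results.

The difficulty in Theorem \ref{main} is to produce solutions of the
Seiberg-Witten equations on $M\#N$. Sung glues moduli spaces over manifolds with
cylindrical ends, and then applies a surgery formula of Ozsv\'ath and Szab\'o
\cite{OS}. Ishida and LeBrun \cite[\S3]{IL} had earlier treated summands with
$b_2^+=0$ through the stable cohomotopy invariant and Bauer's connected sum
theorem \cite{bauer}. For $b_1(N)=0$ the required blow-up formula goes back to
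Kotschick, Morgan and Taubes \cite{KMT}, and Fr\o yshov \cite{fro} gives a
complete proof based on his general gluing theory.

We use none of these results. First we remove $b_1(N)$ by surgery, which cannot
lower the Yamabe invariant here. This is Petean's treatment of $S^1\times S^3$;
since only an upper bound is wanted, the surgery need not be undone. Next we
move the perturbation to the wall, where reducible solutions appear. At a
suitable point of the wall neither summand has an irreducible solution, and by
compactness neither does the sum. Near that point the equations reduce to a
finite-dimensional problem about harmonic spinors. The index theorem supplies a
solution of this problem, and compactness shows that it is the only one. Limits
are taken only from the sum to the summands, so there is no nonlinear gluing
construction, and there are no cylindrical ends or weighted spaces.

Several ingredients are borrowed. The rescaling in Lemma \ref{wall} is the local
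model behind the wall-crossing formulae \cite{KM,LL}. Lemma \ref{kahler} is
Witten's argument \cite{witten}. Lemma \ref{definite} is the usual genericity
statement for definite manifolds; compare \cite[\S2]{fro}. Harmonic spinors on
shrinking necks were studied in \cite{BD,ADH}. The curvature estimate and the
choice of sign in Section \ref{final} are LeBrun's \cite{lb1,lb2}.

Apart from textbook material, we quote only (\ref{lebrun}), the two theorems of
Section \ref{basic}, and the deformation invariance of the Seiberg-Witten count
on a closed manifold. Sung's proof uses these as well.

\section{Basic facts on Yamabe invariant and definite manifolds}\label{basic}
The manifolds $M$, $N$, $X$ are always smooth, closed, connected, oriented and
$4$-dimensional.

\begin{thm}[Kobayashi \cite{koba}, Petean and Yun \cite{PY}]\label{surgery}
\mbox{}
\begin{itemize}
\item[(a)] If $Y(M)\leq0\leq Y(N)$, then $Y(M\#N)\geq Y(M)$.
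\item[(b)] Let $X'$ be obtained from $X$ by replacing an embedded
$S^1\times D^3$ with $D^2\times S^2$. If $Y(X')\leq0$, then $Y(X)\leq Y(X')$.
\end{itemize}
\end{thm}
Part (b) is usually stated with the hypothesis $Y(X)\leq 0$. This follows from
$Y(X')\leq0$, because such a surgery preserves the existence of a metric of
positive scalar curvature \cite{GL,SY}.

\begin{thm}[Donaldson \cite{donal}]\label{diag}
If $b_2^+(N)=0$, then the intersection form of $N$ is diagonalizable over
$\mathbb Z$.
\end{thm}
The sum $E$ of the elements of a diagonalizing basis is characteristic, and
$E^2=-b_2(N)$. Hence $E$ and $-E$ are the real first Chern classes of Spin$^c$
structures on $N$ whose Dirac operators have index $(E^2+b_2(N))/8=0$.

\section{Computation of a Seiberg-Witten invariant}
We fix conventions; see \cite{morgan,nicol} for background. Let $X$ carry a
metric $g$ and a Spin$^c$ structure with spinor bundles $W_\pm$. A connection
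$A$ on the determinant line induces $\nabla_A$ and
$D_A:\Gamma(W_+)\to\Gamma(W_-)$. We write its curvature as $2iF_A$, so that
$F_A$ is real and $[F_A]=-\pi c_1$. For a real $1$-form $a$, define $A+a$ by
$\nabla_{A+a}=\nabla_A+ia$; then $F_{A+a}=F_A+da$. Let $\Pi$ be the
$L^2$-projection onto the space $\cH^+$ of self-dual harmonic $2$-forms.

For $\Phi,\Psi\in W_+$, define a real self-dual form $\sigma(\Phi,\Psi)$,
symmetric in $\Phi$ and $\Psi$, by
$\langle\sigma(\Phi,\Psi),\theta\rangle=\re\langle i\theta\cdot\Phi,\Psi\rangle$.
Put $\sigma(\Phi)=\sigma(\Phi,\Phi)$, so that $|\sigma(\Phi)|=\sqrt2\,|\Phi|^2$.
On an open set where $D_A\Phi=0$, the Weitzenb\"ock formula
$D_A^*D_A=\nabla_A^*\nabla_A+\frac s4+iF_A^+$ gives
\begin{equation}\label{weitz}
\tfrac12\Delta|\Phi|^2+\tfrac s4|\Phi|^2+\langle F_A^+,\sigma(\Phi)\rangle\leq0,
\qquad \Delta=d^*d.
\end{equation}
The Seiberg-Witten equations with self-dual perturbation $\eta$ are
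\begin{equation}\label{sw}
D_A\Phi=0,\qquad F_A^++\eta=\sigma(\Phi).
\end{equation}
Solutions are always counted up to gauge, and are called \emph{regular} if the
linearized equations are surjective. The virtual dimension is
$d(X)=2\ind_\C D_A+b_1-b_2^+-1$. We use two standard facts.

\medskip\noindent\emph{Invariance.}
A \emph{chamber} is a component of the set of pairs $(g,\eta)$ with
$\Pi(F_A+\eta)\neq0$. There is one chamber if $b_2^+>1$. If $b_2^+=1$ there are
two, distinguished by the sign of the product of $[\Pi(F_A+\eta)]$ with a fixed
class of positive square. When $d(X)=0$, the parity of the number of solutions
is the same for all pairs in a chamber whose solutions are all regular. So if
one pair has exactly one solution, and it is regular, then every pair in that
chamber has a solution.

\medskip\noindent\emph{Compactness.}
Fix $g$. Suppose that $A_n$ converges uniformly, that $D_{A_n+a_n}\Phi_n=0$, and
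that $\Phi_n$ and $d^+a_n$ are uniformly bounded. In a gauge where $a_n$ is
coclosed with bounded harmonic part, $(a_n,\Phi_n)$ is bounded in $L^p_1$ for
all $p<\infty$. Hence a subsequence converges uniformly.

\begin{defn}
Fix $g$ and $A$. A \emph{null triple} for $A$ is a solution $(a,\Phi,t)$ of
$$D_{A+a}\Phi=0,\qquad d^+a=t\,\sigma(\Phi),\qquad \Pi\sigma(\Phi)=0,$$
where $\Phi\not\equiv0$ and $t\geq0$ is a constant. We call $A$ \emph{tame} if
it has no null triple.
\end{defn}
The substitution $(a,\Phi/m,tm^2)$ lets us assume $\max|\Phi|=1$. Then
(\ref{weitz}) at a maximum of $|\Phi|$ gives
\begin{equation}\label{tbound}
2t\leq\tfrac14\max|s|+\sqrt2\max|F_A|.
\end{equation}
For tame $A$ we can replace (\ref{sw}) by the following problem, in which
$h\in\cH^+$ is given:
\begin{equation}\label{red}
da=0,\qquad D_{A+a}\Phi=0,\qquad \Pi\sigma(\Phi)=h.
\end{equation}
Call a solution of (\ref{red}) \emph{nondegenerate} if the linearization of
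(\ref{red}) there is solved only by infinitesimal gauge transformations.

\begin{lem}\label{wall}
Suppose that $d(X)=0$, $A$ is tame, $h\neq0$, and (\ref{red}) has exactly one
solution, which is nondegenerate. Then for small $t>0$ the equations (\ref{sw})
with $\eta=th-F_A^+$ have exactly one solution, and it is regular.
\end{lem}
\begin{proof}
The pair $(A+a,\sqrt t\,\Phi)$ solves (\ref{sw}) if and only if
$$D_{A+a}\Phi=0,\qquad d^+a=t(1-\Pi)\sigma(\Phi),\qquad\Pi\sigma(\Phi)=h.$$
Modulo gauge this is a smooth family of Fredholm equations of index $0$, with
values in $\Gamma(W_-)\oplus(\cH^+)^\perp\oplus\cH^+$. At $t=0$ it is
(\ref{red}), since $d^+a=0$ implies $da=0$. By the implicit function theorem, for
small $t$ there is exactly one solution near the given one, and it is regular.

To exclude other solutions, take any sequence of solutions with $t\to0$, and put
$m=\max|\Phi|$. Since $d^+a=t(\sigma(\Phi)-h)$, the inequality (\ref{weitz}) at
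a maximum of $|\Phi|$ bounds $tm^2$. If $m$ were unbounded, a subsequence of
$(a,\Phi/m,tm^2)$ would converge modulo gauge to a null triple. So $m$ is
bounded, and a subsequence converges modulo gauge to the solution of
(\ref{red}). The convergence is smooth by elliptic regularity.
\end{proof}

We now find tame connections on the two summands. Let $(M,\omega)$ be a K\"ahler
surface. Its canonical Spin$^c$ structure has a parallel splitting
$W_+=\C\oplus\Lambda^{0,2}$ for the canonical connection $A_M$, whose curvature
has type $(1,1)$. We have
$$D_{A_M+a}(\alpha,\beta)=\sqrt2\,(\bar\partial_a\alpha+\bar\partial_a^*\beta),
\qquad\sigma(\alpha,\beta)=(|\alpha|^2-|\beta|^2)\,\omega+\sigma',$$
where $\sigma'=\re(c\,\bar\alpha\beta)$ for a universal constant $c\neq0$. Put
$\Phi_0=(1,0)$. The kernel of $D_{A_M}$ is $\C\oplus\cH^{0,2}$, of real dimension
$b_2^+(M)+1$. The cokernel is $\cH^{0,1}$, of real dimension $b_1(M)$. In
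particular $d(M)=0$.

\begin{lem}\label{kahler}
\mbox{}
\begin{itemize}
\item[(a)] $A_M$ is tame, and $(0,\Phi_0)$ is the only solution of (\ref{red})
with $A=A_M$ and $h=\omega$.
\item[(b)] If $a$ is closed and $D_{A_M}\phi+ia\cdot\Phi_0=0$, then $a$ is exact.
\item[(c)] If $D_{A_M}\phi=0$ and $\Pi\sigma(\Phi_0,\phi)=0$, then
$\phi\in i\R\,\Phi_0$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $\Phi=(\alpha,\beta)\not\equiv0$ satisfy $D_{A_M+a}\Phi=0$,
$d^+a=t\sigma(\Phi)$ and $\Pi\sigma(\Phi)=\lambda\omega$, with $t,\lambda\geq0$.
Then $\|\alpha\|^2-\|\beta\|^2=\lambda\,\mathrm{Vol}(M)$ in $L^2$-norms, so
$\alpha\not\equiv0$. Subtracting the integrated Weitzenb\"ock formula for
$(\alpha,\beta)$ from that for $(\alpha,-\beta)$ gives
$$\|D_{A_M+a}(\alpha,-\beta)\|^2=-2t\,\|\sigma'\|^2.$$
Hence $\bar\partial_a\alpha=0$, $\bar\partial_a^*\beta=0$ and
$t\bar\alpha\beta=0$.

If $t>0$, then $\beta=0$ by unique continuation. If $t=0$, then $a$ is closed,
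so $\|d\alpha+ia\alpha\|^2=2\|\bar\partial_a\alpha\|^2=0$. After a gauge
transformation, $a=0$ and $\alpha$ is a positive constant. Then $\sigma'$ is
harmonic, so $\|\sigma'\|^2=\langle\Pi\sigma(\Phi),\sigma'\rangle_{L^2}=0$, and
again $\beta=0$. In both cases $\lambda>0$, which proves tameness. The case
$t=0$, $\lambda=1$ gives the uniqueness.

(b) For $\phi=(\alpha,\beta)$ the equation reads
$ia^{0,1}=-\bar\partial\alpha-\bar\partial^*\beta$. So $a^{0,1}$ has no harmonic
part, and neither does the real form $a$.

(c) Here $\alpha$ is constant and $\beta$ is harmonic. So
$\sigma(\Phi_0,\phi)=(\re\alpha)\,\omega+\frac12\re(c\beta)$ is harmonic, and
therefore zero.
\end{proof}

\begin{lem}\label{definite}
Let $b_1(N)=b_2^+(N)=0$. Fix a metric on $N$, a point $y\in N$, and a Spin$^c$
structure whose Dirac operator has index $0$. Then there is a smooth tame
connection $A_N$ which is flat near $y$. In particular $\ker D_{A_N}=0$.
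\end{lem}
\begin{proof}
Use connections and spinors of class $L^2_4\subset C^1$, and put
$$\mathcal U=\{(B,\Phi): D_B\Phi=0,\ \|\Phi\|_{L^2}=1\}/S^1.$$
The derivative $(b,\phi)\mapsto D_B\phi+ib\cdot\Phi$ is onto. Indeed, a spinor
orthogonal to its image is harmonic and vanishes wherever $\Phi\neq0$, so it is
zero by unique continuation. Thus $\mathcal U$ is a Hilbert manifold, and
$[B,\Phi]\mapsto B$ is Fredholm of index $-2$.

As $b_1=b_2^+=0$, the operator $d^+$ on coclosed $1$-forms has an inverse $G$,
which gains a derivative. So the map
$$([B,\Phi],t)\longmapsto B-t\,G\sigma(\Phi)$$
on $\mathcal U\times\R$ is Fredholm of index $-1$. By the Sard-Smale theorem it
misses some connection $A$. This $A$ is tame, because a null triple with
$d^*a=0$ and $\|\Phi\|_{L^2}=1$ would give a preimage $([A+a,\Phi],t)$.

Choose a trivialization near $y$ in which the connection form of $A$ vanishes at
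$y$. Cutting this form off at distance $1/n$ from $y$ and smoothing, we get
smooth connections $A_n$, flat near $y$, which converge uniformly to $A$ and have
uniformly bounded curvature. If each $A_n$ had a null triple, then (\ref{tbound})
and compactness would produce one for $A$. So some $A_n$ is tame. Finally, a
nonzero $\Phi\in\ker D_{A_n}$ would give a null triple $(0,\Phi,0)$.
\end{proof}

\begin{thm}\label{count}
Let $(M,\omega)$ be a K\"ahler surface with its canonical Spin$^c$ structure,
and let $N$ be as in Lemma \ref{definite}. Give $X=M\#N$ the connected sum
Spin$^c$ structure. Then $d(X)=0$, and there is a pair $(g,\eta)$ with
$[\Pi(F_A+\eta)]\cdot[\omega]>0$ for which (\ref{sw}) has exactly one solution,
which is regular.
\end{thm}
\begin{proof}
The Dirac index, $b_1$ and $b_2^+$ are additive, so $d(X)=d(M)=0$. We verify the
hypotheses of Lemma \ref{wall} for a metric with a thin neck.

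We may assume that the K\"ahler metric is Euclidean near a point. Indeed, write
$\omega=\frac i2\partial\bar\partial(|z|^2+\varphi)$ locally, with
$\varphi=O(|z|^3)$. Cutting $\varphi$ off at scale $\delta$ changes $\omega$ by
an exact form of size $O(\delta)$. Give $N$ a metric which is Euclidean near
$y$. On $Z=M\sqcup N$ we then have two Euclidean balls $\{r\leq2\rho\}$ on which
$A_0=A_M\sqcup A_N$ is flat, where $r$ is the distance to the centres and $\rho$
is fixed. Let $Z^*$ be $Z$ minus the centres. Extend $\Phi_0$ and $\omega$ by
zero over $N$. Choose a space $H$ of closed $1$-forms, vanishing on $N$ and on
the balls, which maps isomorphically to $H^1(M;\R)=H^1(X;\R)$, and fix a norm
on $H$.

Let $\chi$ be a cutoff function equal to $1$ for $r\leq\rho$ and to $0$ for
$r\geq2\rho$. Put
$$g_\ep=u^2g_Z,\qquad u=1+\chi\,\ep^2/r^2.$$
The quaternionic inversion $x\mapsto\ep^2x^{-1}$ preserves the orientation and
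the metric $(1+\ep^2/|x|^2)^2|dx|^2$. Use it to join the two components of
$Z_\ep=\{r\geq\ep\}$ along their boundaries. This gives $X$ with a smooth metric
$g_\ep$, and $A_0$ descends to $X$ since it is trivial on the balls. Call the
open subset $\{\ep\leq r<\rho\}$ of $X$ the \emph{neck}. Since $r^{-2}$ is
harmonic, the scalar curvature $u^{-3}(6\Delta u+s_Zu)$ is zero on the neck and
is bounded on $X$ independently of $\ep$.

We regard forms and spinors on $X$ as defined on $Z_\ep$, and extend them by zero
to $Z$. From now on $\ep\to0$ along a sequence, and we pass to subsequences
freely. Unless stated otherwise, convergence means uniform convergence on compact
subsets of $Z^*$. For uniformly bounded sections this implies convergence in
$L^2(Z)$. Note that $1\leq u\leq2$ on $Z_\ep$, and $u\to1$ smoothly on compact
subsets of $Z^*$. Self-duality and the $L^2$-norm of $2$-forms are the same for
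$g_\ep$ and $g_Z$. Write $\Pi_\ep$ and $\Pi$ for the projections onto
$\cH^+(X,g_\ep)$ and $\cH^+(Z)=\cH^+(M)$.

\begin{lem}\label{limit}
\mbox{}
\begin{itemize}
\item[(a)] $\Pi_\ep\to\Pi$ in the operator norm on $L^2(Z)$.
\item[(b)] Let $\phi_\ep$ be uniformly bounded spinors on $Z_\ep$, with
$D_{A_0}\phi_\ep$ uniformly bounded on each compact subset of $Z^*$. Then a
subsequence converges to a bounded $\phi$. If $D_{A_0}\phi=\psi$ weakly on $Z^*$
with $\psi\in L^1(Z)$, then this holds weakly on $Z$.
\item[(c)] If moreover $|\phi_\ep|^2$ is subharmonic on the neck, then
$\max|\phi_\ep|\to\sup|\phi|$. Subharmonicity holds whenever
$D_{A_0+a}\phi_\ep=0$ and $d^+a=t\sigma(\phi_\ep)$ on the neck, for some $a$ and
some $t\geq0$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $\theta\in\cH^+(M)$, and write $\theta=d\gamma$ on the ball with
$|\gamma|=O(r)$. Cutting $\gamma$ off between $r=\ep$ and $r=2\ep$ gives a closed
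form $\theta_\ep$ on $X$, in the class $[\theta]$, with
$\|\theta_\ep-\theta\|_{L^2}\to0$. The form $\xi=\theta_\ep-\Pi_\ep\theta_\ep$ is
the sum of an exact form and an anti-self-dual harmonic form. So
$\int_X\xi\wedge\xi\leq0$, and
$$\|\xi\|^2\leq2\|\xi^-\|^2=2\|\theta_\ep^-\|^2\to0.$$
Thus $\Pi_\ep\theta_\ep\to\theta$ in $L^2$. As $b_2^+(X)=b_2^+(M)$, a basis of
$\cH^+(X,g_\ep)$ converges to a basis of $\cH^+(M)$.

(b) The first claim follows from interior $L^p_1$ estimates. For the second,
multiply a test spinor by a function which cuts off at distance $\delta$ from the
centres. The gradient of this function has $L^1$-norm $O(\delta^3)$, and $\phi$
is bounded.

(c) The maximum of $|\phi_\ep|$ is attained in the fixed compact set
$\{r\geq\rho\}$. The last assertion is (\ref{weitz}), since $s$ and $F_{A_0}$
vanish on the neck.
\end{proof}

\noindent\emph{Step 1: a solution of (\ref{red}).}
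Let $V$ be the real $L^2$-orthogonal complement of $\Phi_0$ in $\ker D_{A_M}$. It
has dimension $b_2^+(X)$. The real-linear operator
$$H\oplus\Gamma(X,W_+)\to\Gamma(X,W_-),\qquad
(a,\Phi)\mapsto D_{A_0}\Phi+ia\cdot\Phi_0$$
has index $b_1(X)+2\ind_\C D_{A_0}=b_2^+(X)+1$. So its kernel contains an element
$(a_\ep,\Phi_\ep)$ with $\re\langle\Phi_\ep,V\rangle_{L^2(Z)}=0$ and
$|a_\ep|+\max|\Phi_\ep|=1$. The spinor $\Phi_\ep$ is harmonic on the neck. By
Lemma \ref{limit}, a subsequence converges to a solution of the same equation on
$Z$, with the same orthogonality and normalization. By Lemma \ref{kahler}(b) and
$\ker D_{A_N}=0$, the limit is $(0,\pm\Phi_0)$. Changing signs if necessary, we
have $(a_\ep,\Phi_\ep)\to(0,\Phi_0)$.

On $M\cap\{r\geq\rho\}$ the convergence is smooth by elliptic regularity, and
$\Phi_\ep$ has no zeros there for small $\ep$. Clifford multiplication on a
nonzero positive spinor is a real isomorphism $T^*X\to W_-$. So there is a real
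$1$-form $b_\ep$, with the same support as $a_\ep$, such that
$b_\ep\cdot\Phi_\ep=a_\ep\cdot\Phi_0$, and $b_\ep\to0$ smoothly. Put
$$A_\ep=A_0+b_\ep,\qquad h_\ep=\Pi_\ep\sigma(\Phi_\ep).$$
Then $(0,\Phi_\ep)$ solves (\ref{red}) for $(A_\ep,h_\ep)$, and $A_\ep=A_0$ on the
neck. By Lemma \ref{limit}(a), $h_\ep\to\omega$ in $L^2$. Hence
$[h_\ep]\cdot[\omega]>0$ for small $\ep$.

\medskip\noindent\emph{Step 2: $A_\ep$ is tame for small $\ep$.}
Otherwise take null triples $(a,\Phi,t)$ with $\max|\Phi|=1$ along a
subsequence. By (\ref{tbound}), $t$ is bounded. So $d^+a$ is uniformly bounded,
and $\|da\|_{L^2}^2=2\|d^+a\|^2_{L^2}$ is bounded.

To fix the gauge, we extend $a$ from $Z_\ep$ to $Z$. In each ball, the inversion
identifies the annulus $\{\ep/2\leq r\leq\ep\}$ conformally with a part of $X$,
so $a$ is defined there. An annulus has $b_1=0$, so Hodge theory and scaling give
$a=\gamma+df$ on it, with $\|\gamma\|_{L^2}\leq C\ep\|da\|_{L^2}$ in the
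Euclidean metric. Let $\zeta$ equal $1$ near $r=\ep$ and $0$ near $r=\ep/2$, with
$|d\zeta|\leq C/\ep$. Then $\zeta\gamma+d(\zeta f)$ extends $a$ over the ball,
and $\|da\|_{L^2(Z)}$ is still bounded.

After a gauge transformation on $Z$, the form $a$ is coclosed and bounded in
$L^2_1(Z)$. The bound on $d^+a$ then bounds $a$ in $L^p_1$ on compact subsets of
$Z^*$. So $a$ converges, and also converges weakly in $L^2_1(Z)$. By Lemma
\ref{limit} and the gauge invariance of $|\Phi|$ and $\sigma(\Phi)$, the triples
converge to a weak solution on $Z$ of
$$D_{A_0+a}\Phi=0,\qquad d^+a=t\sigma(\Phi),\qquad d^*a=0,\qquad
\Pi\sigma(\Phi)=0$$
with $\sup|\Phi|=1$. It is smooth by elliptic regularity, and restricts to a null
triple on $M$ or on $N$. This contradicts Lemma \ref{kahler}(a) or Lemma
\ref{definite}.

\medskip\noindent\emph{Step 3: uniqueness and nondegeneracy for small $\ep$.}
Let $\Lambda\subset H$ be the lattice of forms with periods in $2\pi\mathbb Z$.
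Fix a compact set $P\subset H$ with $P+\Lambda=H$ and $P\cap\Lambda=\{0\}$. Every
solution $(a,\Psi)$ of (\ref{red}) for $(A_\ep,h_\ep)$ can be put in a gauge where
\begin{equation}\label{gauge}
a\in P,\qquad\langle\Psi,\Phi_0\rangle_{L^2(Z)}\in[0,\infty).
\end{equation}
The solution $(0,\Phi_\ep)$ is already in this gauge, since $i\Phi_0\in V$.

Any sequence of such solutions has a subsequence converging to $(0,\Phi_0)$.
Indeed, if $m=\max|\Psi|$ were unbounded, then by Lemma \ref{limit} a limit of
$(a,\Psi/m,0)$ would give a null triple on $M$ or on $N$. So $m$ is bounded, and
$(a,\Psi)$ converges to a solution of (\ref{red}) on $Z$ for $(A_0,\omega)$. The
limit is $(0,\Phi_0)$ by Lemma \ref{kahler}(a), $\ker D_{A_N}=0$ and
(\ref{gauge}).

Now consider the linear system for $(b,\phi)\in H\oplus\Gamma(X,W_+)$:
\begin{equation}\label{diff}
D_{A_\ep}\phi+ib\cdot\Psi=0,\qquad\Pi_\ep\sigma(\Psi+\Phi_\ep,\phi)=0,\qquad
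\im\langle\phi,\Phi_0\rangle_{L^2(Z)}=0.
\end{equation}
The difference $(a,\Psi-\Phi_\ep)$ solves it. For $\Psi=\Phi_\ep$, every solution
of the linearization of (\ref{red}) at $(0,\Phi_\ep)$ becomes a solution of
(\ref{diff}) after an infinitesimal gauge transformation. So if uniqueness or
nondegeneracy failed along a subsequence, we would have solutions of (\ref{diff})
with $|b|+\max|\phi|=1$, where $\Psi$ is uniformly bounded and $\Psi\to\Phi_0$.
The spinors $\phi$ are harmonic on the neck. Lemma \ref{limit} therefore gives a
nonzero limit $(b,\phi)$ on $Z$ with
$$D_{A_0}\phi+ib\cdot\Phi_0=0,\qquad\Pi\sigma(\Phi_0,\phi)=0,\qquad
\im\langle\phi,\Phi_0\rangle_{L^2(Z)}=0.$$
But $\phi|_N=0$ since $\ker D_{A_N}=0$, while $b=0$ and $\phi|_M=0$ by Lemma
\ref{kahler}(b),(c). This is a contradiction.

\medskip
Fix an $\ep$ for which the three steps hold, and apply Lemma \ref{wall} to
$(g_\ep,A_\ep,h_\ep)$. The resulting perturbation satisfies
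$\Pi_\ep(F_{A_\ep}+\eta)=th_\ep$ with $t>0$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}
Since $Y(M)\leq0$, Theorem \ref{surgery}(a) gives $Y(M\#N)\geq Y(M)$ when
$Y(N)\geq0$. By (\ref{lebrun}), it remains to prove that
\begin{equation}\label{goal}
Y(M\#N)\leq-4\sqrt2\,\pi\sqrt{K^2}\qquad\text{whenever }b_2^+(N)=0.
\end{equation}
Moving the summands $\overline{\C P^2}$ from $M$ to $N$, we may take $M$ minimal.
Then $K^2\geq0$ and $K\cdot[\omega]\geq0$.

We may also assume $b_1(N)=0$. Surgery on a circle which is nonzero in
$H_1(N;\R)$ lowers $b_1$ by one, raises the Euler characteristic by two, and
preserves the signature. So it preserves $b_2$ and $b_2^+$. By Theorem
\ref{surgery}(b), the inequality (\ref{goal}) for the surgered manifold implies
(\ref{goal}) for $N$.

Put $X=M\#N$, and let $g$ be any metric on $X$ with unit volume and constant
scalar curvature $s$. Choose $h\in\cH^+$ of unit $L^2$-norm with
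$$K\cdot[h]=\|\Pi K\|_{L^2}\geq\sqrt{K^2}.$$
If $b_2^+(X)=1$, we can also require $[h]\cdot[\omega]>0$, because $K$ lies in the
closure of the component of the positive cone that contains $[\omega]$. Let $E$
be the class given by Theorem \ref{diag}, with its sign chosen so that
$E\cdot[h]\leq0$. The Spin$^c$ structure of Theorem \ref{count} then has
$c_1=-K+E$, and
$$c_1\cdot[h]\leq-\sqrt{K^2}.$$

For all large $R$, the pair $(g,Rh)$ lies in the same chamber as the pair in
Theorem \ref{count}. So there is a solution of $D_A\Phi=0$,
$\sigma(\Phi)=F_A^++Rh$. Integrating (\ref{weitz}) gives
\begin{align*}
0&\geq\int_X\Big(\frac{s}{4\sqrt2}\,|F_A^++Rh|+|F_A^+|^2
+R\langle F_A^+,h\rangle\Big)\\
&\geq R\Big(\frac{s}{4\sqrt2}\int_X|h|-\pi\,c_1\cdot[h]\Big)
+\int_X\Big(|F_A^+|^2-\frac{|s|}{4\sqrt2}\,|F_A^+|\Big).
\end{align*}
The last integral is at least $-s^2/128$. Letting $R\to\infty$, we obtain
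$$s\int_X|h|\leq4\sqrt2\,\pi\,c_1\cdot[h]\leq-4\sqrt2\,\pi\sqrt{K^2}.$$
Since $0<\int_X|h|\leq1$, it follows that $s\leq0$, and then that
$s\leq-4\sqrt2\,\pi\sqrt{K^2}$. Every Yamabe constant of $X$ is such an $s$, so
(\ref{goal}) is proved. \hfill\rule{.5em}{1em}

\section{Examples}
Let $\Sigma$ be a rational homology $3$-sphere. Then $b_2(S^1\times\Sigma)=0$.
Shrinking the circle makes $\int s^2$ arbitrarily small, so
$Y(S^1\times\Sigma)\geq0$. As in \cite{sung}, this gives
$Y(M\#(S^1\times\Sigma))=Y(M)$. Theorem \ref{main} also covers surfaces with
$b_2^+=1$ and $\kappa>0$. For instance, a fake projective plane $M$ has $K^2=9$,
so
$$Y(M\#(S^1\times\Sigma))=-12\sqrt2\,\pi.$$

\begin{thebibliography}{99}

\bibitem{ADH} B. Ammann, M. Dahl and E. Humbert, {\em Surgery and harmonic
spinors}, Adv. Math. {\bf 220} (2009), 523--539.

\bibitem{BD} C. B\"ar and M. Dahl, {\em Surgery and the spectrum of the Dirac
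operator}, J. Reine Angew. Math. {\bf 552} (2002), 53--76.

\bibitem{bauer} S. Bauer, {\em A stable cohomotopy refinement of Seiberg-Witten
invariants: II}, Invent. Math. {\bf 155} (2004), 21--40.

\bibitem{donal} S. K. Donaldson, {\em The orientation of Yang-Mills moduli spaces
and $4$-manifold topology}, J. Diff. Geom. {\bf 26} (1987), 397--428.

\bibitem{fro} K. A. Fr\o yshov, {\em A generalized blow-up formula for
Seiberg-Witten invariants}, arXiv:math/0604242.

\bibitem{GL} M. Gromov and H. B. Lawson, {\em The classification of simply
connected manifolds of positive scalar curvature}, Ann. of Math. {\bf 111}
(1980), 423--434.

\bibitem{IL} M. Ishida and C. LeBrun, {\em Curvature, connected sums, and
Seiberg-Witten theory}, Comm. Anal. Geom. {\bf 11} (2003), 809--836.

\bibitem{koba} O. Kobayashi, {\em Scalar curvature of a metric with unit volume},
Math. Ann. {\bf 279} (1987), 253--265.

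\bibitem{KMT} D. Kotschick, J. W. Morgan and C. H. Taubes, {\em Four-manifolds
without symplectic structures but with nontrivial Seiberg-Witten invariants},
Math. Res. Lett. {\bf 2} (1995), 119--124.

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, {\em The genus of embedded
surfaces in the projective plane}, Math. Res. Lett. {\bf 1} (1994), 797--808.

\bibitem{lb1} C. LeBrun, {\em Four-manifolds without Einstein metrics}, Math.
Res. Lett. {\bf 3} (1996), 133--147.

\bibitem{lb2} C. LeBrun, {\em Yamabe constants and the perturbed Seiberg-Witten
equations}, Comm. Anal. Geom. {\bf 5} (1997), 535--553.

\bibitem{lb3} C. LeBrun, {\em Kodaira dimension and the Yamabe problem}, Comm.
Anal. Geom. {\bf 7} (1999), 133--156.

\bibitem{LL} T.-J. Li and A. Liu, {\em General wall crossing formula}, Math. Res.
Lett. {\bf 2} (1995), 797--810.

\bibitem{morgan} J. W. Morgan, {\em The Seiberg-Witten Equations and Applications
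to the Topology of Smooth Four-Manifolds}, Princeton University Press, 1996.

\bibitem{nicol} L. I. Nicolaescu, {\em Notes on Seiberg-Witten Theory}, Amer.
Math. Soc., 2000.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, {\em Higher type adjunction inequalities
in Seiberg-Witten theory}, J. Diff. Geom. {\bf 55} (2000), 385--440.

\bibitem{petean} J. Petean, {\em Computations of the Yamabe invariant}, Math.
Res. Lett. {\bf 5} (1998), 703--709.

\bibitem{PY} J. Petean and G. Yun, {\em Surgery and the Yamabe invariant}, Geom.
Funct. Anal. {\bf 9} (1999), 1189--1199.

\bibitem{SY} R. Schoen and S.-T. Yau, {\em On the structure of manifolds with
positive scalar curvature}, Manuscripta Math. {\bf 28} (1979), 159--183.

\bibitem{sung} C. Sung, {\em Surgery, Yamabe invariant, and Seiberg-Witten
theory}, arXiv:0710.2375.

\bibitem{witten} E. Witten, {\em Monopoles and four-manifolds}, Math. Res. Lett.
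{\bf 1} (1994), 769--796.

\end{thebibliography}
\end{document}
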